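# A Gaussian input loses at most 0.2654 bit: sharp capacity bounds for MIMO power line channels with arbitrary noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shlezinger, Shaked and Dabora bounded the capacity of periodic MIMO channels with non-Gaussian cyclostationary noise. Their bounds can be arbitrarily far apart. The best general bound on the loss of a white Gaussian input has been the half bit of Zamir and Erez. We prove that, for every noise law and every power, the loss is at most $(\log_2 e)/(2e)\approx0.2654$ bit per real input dimension. This constant is optimal, and we find the exact worst-case loss for all numbers of transmit and receive ports. The main step is the sharp, dimension-free inequality $h(W+X)\le h(W+Z)+\mathbb E|X|^2/(2e)$. We also give an explicit lower bound that dominates both lower bounds of Shlezinger, Shaked and Dabora and uses the same data.

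## 1. Setting and previous results

Logarithms are natural. The letters $Z,Z'$ denote standard Gaussian vectors independent of everything else.

The broadband power line channel of [1] is
$$Y_i=\sum_{\tau=0}^{m}G[i,\tau]X_{i-\tau}+W_i,\qquad X_i\in\mathbb R^{n_t},\quad Y_i\in\mathbb R^{n_r}.$$
The matrices $G[i,\tau]$ and the law of the noise process are periodic in $i$, with period $p>m$. Noise segments more than $m$ samples apart are independent. Let $C(P)$ be the capacity per sample under average input power $P>0$, where the error probability must vanish uniformly in the initial state.

**The bounds of [1].** Grouping $p$ samples gives a time-invariant channel [1, Theorem 1], with transfer matrix $\hat G(\omega)$ and noise spectral density $S(\omega)$. Let $\bar h$ be the noise entropy rate per sample. Let $\bar h_G$ and $C_G$ be the entropy rate and the capacity for Gaussian noise with the same covariance, and put $D=\bar h_G-\bar h$. The main bounds of [1, Corollaries 1 and 2] extend those of Shannon and Ihara [2]. They are
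$$C_G\le C\le C_G+D \tag{1}$$
and, if $n_t=n_r$ and every $G[i,0]$ is invertible,
$$C\ge C_E:=\frac{n_t}{2}\log\Big(1+\frac{2\pi eP}{n_t}\,e^{(\Gamma-2\bar h)/n_t}\Big),\qquad \Gamma=\frac1{2\pi p}\int_{-\pi}^{\pi}\log\det(\hat G\hat G^*)\,d\omega. \tag{2}$$

**Constant-gap bounds.** Throughout, $n$ is a positive multiple of $p$. Let $A_n$ be the matrix that maps $X_0,\dots,X_{n-1}$ to the first $n$ noiseless outputs when earlier inputs are zero. Write $W^n=(W_0,\dots,W_{n-1})$. The rate of the white Gaussian input is
$$R(P)=\lim_{n\to\infty}\frac{i_n(P)}n,\qquad i_n(P)=I\big(Z;\sqrt{P/n_t}\,A_nZ+W^n\big).$$

Zamir and Erez [3] proved that a white Gaussian input loses at most half a bit per sample for arbitrary additive noise. Philosof and Zamir [4] extended this to MIMO channels. In the present notation their result gives
$$C(P)\le R(P)+\min\Big\{\frac{n_t}2\log2,\ \frac{n_r}2\log\Big(1+\frac{n_t}{n_r}\Big)\Big\}. \tag{3}$$
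For *Gaussian* noise only, these papers obtain the smaller constant
$$\Delta(n_t,n_r)=\begin{cases}\dfrac{n_t}{2e},& n_t\le e\,n_r,\\[2mm] \dfrac{n_r}{2}\log\dfrac{n_t}{n_r},& n_t>e\,n_r.\end{cases}$$

More recently, Gavalakis, Kontoyiannis and Madiman [5] proved multiplicative bounds that help at low SNR. They also obtained a better additive constant for an input with the same law as the noise. Zhang [6] determined the capacity for scalar uniform noise. To my knowledge, (3) has remained the best additive bound valid for all noises.

## 2. New results

We set $h=-\infty$ for a law without a density.

**Theorem 1.** Let $W,X$ be square-integrable random vectors in $\mathbb R^d$ with $\mathbb E[X\mid W]=0$. Then
$$h(W+X)\le h(W+Z)+\frac{\mathbb E|X|^2}{2e}.$$

Equality holds for $W=0$ and $X=\sqrt e\,Z'$, so the constant is optimal in every dimension.

**Corollary 2.** Let $A$ be any real matrix and $W$ any random vector. If $X$ is square-integrable and independent of $W$, then for every $s>0$,
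$$I(X;AX+W)\le I(Z;\sqrt s\,AZ+W)+\frac{\mathbb E|X|^2}{2es}.$$

Taking $A=\mathrm{Id}$ and $s$ equal to the power per coordinate replaces the half bit of [3] by $1/(2e)$ nat.

**Theorem 3 (capacity).** For every channel of Section 1 and every $P>0$,
$$R(P)\le C(P)\le\inf_{t>0}\Big\{R(tP)+\frac{n_t}{2et}\Big\}\le R(P)+\Delta(n_t,n_r).$$
For each pair $(n_t,n_r)$, no constant smaller than $\Delta(n_t,n_r)$ is valid for all these channels.

The quantity $R$ depends on the law of the noise. The next bound uses only the data in (1) and (2). Let $\lambda_k(\omega)$ be the eigenvalues of $\hat G^*S^{-1}\hat G$, and write
$$\langle F(\lambda)\rangle=\frac1{2\pi p}\sum_k\int_{-\pi}^{\pi}F(\lambda_k(\omega))\,d\omega .$$

**Theorem 4 (explicit lower bound).** Assume the hypotheses of (2), with $\bar h$ finite and $S(\omega)$ positive definite for all $\omega$. Define $\theta$ by $\frac12\langle\log^+(\theta/\lambda)\rangle=D$, taking $\theta=0$ if $D=0$. Put $\lambda^\theta=\max(\lambda,\theta)$, and define $\nu$ by $\langle(\nu-1/\lambda^\theta)^+\rangle=P$. Then
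$$C(P)\ \ge\ C_\theta(P):=\tfrac12\big\langle\log^+(\nu\lambda^\theta)\big\rangle\ \ge\ \max(C_G,C_E).$$
The last inequality is strict if $\nu\theta>1$ and $\lambda^\theta$ is not almost everywhere constant.

**Comparison with [1].** Take the scalar memoryless channel with $P=1$. Let the noise be an equal mixture of $N(0,\varepsilon^2)$ and $N(0,\varepsilon^{-2})$, one of the noise types considered in [1]. Revealing the mixture component changes each entropy by at most $\log2$. Hence, as $\varepsilon\to0$,
$$\max(C_G,C_E)=O(1),\qquad R=\tfrac12\log\tfrac1\varepsilon+O(1),\qquad C_G+D=\log\tfrac1\varepsilon+O(1).$$
The upper and lower bounds of [1] are thus all unboundedly far from capacity, while Theorem 3 locates it within $0.2654$ bit.

For nearly Gaussian noise the upper bound in (1) can be the smaller one, and one then takes the minimum. The optimality in Theorem 3 concerns the whole channel class. It is not claimed for subclasses such as scalar memoryless time-invariant channels.

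## 3. Proof of Theorem 1

We replace $X$ by a vector $V$ whose conditional laws given $W$ are centered and strongly log-concave. This replacement gains $\frac{\log 2}{4}\mathbb E|V|^2$. Replacing $V$ by $Z$ then loses at most the same amount.

We use Gibbs' inequality, $h(U)\le-\mathbb E\log f(U)$ for any probability density $f$. We also use that adding an independent vector does not decrease entropy.

### 3.1 Two known tools

The first lemma collects standard facts about Gaussian smoothing; compare [7].

**Lemma 5.** Let $T=U+bZ$, where $b>0$ and $U$ is square-integrable. Let $f$ be the density of $T$, and put $\xi=-\nabla\log f$ and $J=\mathbb E|\xi(T)|^2$. Then $\xi$ grows at most linearly, $\mathbb E[Z\cdot\xi(T)]=bJ$, and $J\le d/b^2$. Every square-integrable $T'$ on the same probability space satisfies
$$h(T')\le h(T)+\mathbb E[\xi(T)\cdot(T'-T)]+\frac{\mathbb E|T'-T|^2}{2b^2}. \tag{4}$$

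*Proof.* Differentiating the Gaussian kernel gives $\xi(T)=\mathbb E[Z\mid T]/b$. This proves the two claims about $J$.

The function $\log f(y)+|y|^2/(2b^2)$ is a log-Laplace transform, so it is convex. It is $O(1+|y|^2)$ because $f$ is bounded, so its gradient grows at most linearly. Convexity also gives
$$-\log f(y')\le-\log f(y)+\xi(y)\cdot(y'-y)+\frac{|y'-y|^2}{2b^2}.$$
Put $y=T$ and $y'=T'$, take expectations, and apply Gibbs' inequality. ∎

Suppose that each of $T,T'$ has this form, with Gaussian coefficient at least $b$. Applying (4) in both directions gives
$$|h(T)-h(T')|\le\frac{\sqrt d}{b}\|T-T'\|_{L^2}+\frac{1}{2b^2}\|T-T'\|_{L^2}^2. \tag{5}$$

**Lemma 6.** Let $\mu=e^{-\varphi}dx$ be a probability measure with $\varphi$ smooth and $\nabla^2\varphi\succeq\kappa\,\mathrm{Id}$, where $\kappa>0$. Let $F$ be smooth, with $F,\nabla F\in L^2(\mu)$.

(a) $\operatorname{Var}_\mu F\le\kappa^{-1}\int|\nabla F|^2d\mu$.

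(b) If $\int\nabla F\,d\mu=0$, then $\operatorname{Var}_\mu F\le(2\kappa)^{-1}\int|\nabla F|^2d\mu$.

Part (a) is due to Brascamp and Lieb [8]. Part (b) is due to Cordero-Erausquin, Fradelizi and Maurey [9]. We recall their proof to make clear that it needs no symmetry.

For $u\in C_c^\infty$ put $\mathcal Lu=\operatorname{tr}\nabla^2u-\nabla\varphi\cdot\nabla u$ and $c=\int\nabla u\,d\mu$. Bochner's identity, with (a) applied to each $\partial_ju$, gives
$$\int(\mathcal Lu)^2d\mu\ge\int\big(\|\nabla^2u\|_{HS}^2+\kappa|\nabla u|^2\big)d\mu\ge2\kappa\int|\nabla u-c|^2d\mu .$$
Therefore
$$\Big|\int F\,\mathcal Lu\,d\mu\Big|=\Big|\int\nabla F\cdot(\nabla u-c)\,d\mu\Big|\le(2\kappa)^{-1/2}\|\nabla F\|_{L^2(\mu)}\|\mathcal Lu\|_{L^2(\mu)}.$$
The functions $\mathcal Lu$ are dense in the mean-zero subspace of $L^2(\mu)$ [9], and (b) follows.

### 3.2 From a strongly log-concave vector to a Gaussian

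The next lemma applies a Poincaré inequality to a projection of the score. This device is familiar from the entropic central limit theorem [10].

**Lemma 7.** Let $W$ take finitely many values. Suppose that, given $W=w$, the vector $V$ has mean zero and density $e^{-\varphi_w}$, with $\varphi_w$ smooth and $\nabla^2\varphi_w\succeq\frac12\mathrm{Id}$. Then
$$h(W+V)\le h(W+Z)+\frac{\log2}{4}\,\mathbb E|V|^2.$$

*Proof.* Put $q=\mathbb E|V|^2$ and fix $\delta>0$. For $s\in[0,1]$ let
$$a=\sqrt{1-s},\qquad b=\sqrt{s+\delta},\qquad T_s=W+aV+bZ,\qquad \eta(s)=h(T_s).$$
By (5), $\eta$ is continuous on $[0,1]$ and locally Lipschitz on $[0,1)$.

Fix $s\in(0,1)$ where $\eta$ is differentiable, and let $\xi,J$ be as in Lemma 5 for $T_s$. Applying (4) to $T'=T_{s+\tau}$, for both signs of $\tau$, gives
$$\eta'(s)=\mathbb E\Big[\xi(T_s)\cdot\Big(\frac Z{2b}-\frac V{2a}\Big)\Big]=\frac J2-\frac{\mathbb E[V\cdot\xi(T_s)]}{2a}. \tag{6}$$

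Define
$$u(w,v)=\mathbb E\,\xi(w+av+bZ),\qquad M(w,v)=\mathbb E\big[\xi(w+av+bZ)Z^{\mathsf T}\big],$$
and define $\sigma\ge0$ by
$$\sigma^2=\mathbb E\big|u(W,V)-\mathbb E[u(W,V)\mid W]\big|^2 .$$
Since $\mathbb E[V\mid W]=0$, the Cauchy–Schwarz inequality gives
$$\mathbb E[V\cdot\xi(T_s)]=\mathbb E[V\cdot u(W,V)]\le\sqrt q\,\sigma. \tag{7}$$

Differentiating the Gaussian kernel shows that $\nabla_vu=(a/b)M$. Apply Lemma 6(a), conditionally on $W$, to each coordinate of $u$. This gives
$$\sigma^2\le\frac{2a^2}{b^2}\,\mathbb E\|M(W,V)\|_{HS}^2 .$$
Conditionally on $(W,V)$, the variables $1,Z_1,\dots,Z_d$ are orthonormal. Bessel's inequality therefore gives
$$J\ge\mathbb E|u(W,V)|^2+\mathbb E\|M(W,V)\|_{HS}^2\ge\sigma^2\Big(1+\frac{b^2}{2a^2}\Big)\ge\frac{2-s}{2}\cdot\frac{\sigma^2}{a^2}. \tag{8}$$

Insert (7) and (8) into (6), and minimize over $y=\sigma/a$:
$$\eta'(s)\ge\frac{2-s}{4}\,y^2-\frac{\sqrt q}{2}\,y\ge-\frac{q}{4(2-s)}.$$
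Integrating over $[0,1]$,
$$h(W+V)\le\eta(0)\le\eta(1)+\frac q4\log2=h\big(W+\sqrt{1+\delta}\,Z\big)+\frac q4\log2 .$$
Let $\delta\to0$ and use (5). ∎

### 3.3 Changing the Gaussian weight

The next lemma adapts the proof of the (B)-theorem in [9]. Recentering by a linear tilt takes the place of symmetry.

**Lemma 8.** Let $g:\mathbb R^d\to(0,1]$ be smooth and log-concave. For each $\kappa>0$ there is a unique $\beta\in\mathbb R^d$ for which the measure
$$g(x)\,e^{\beta\cdot x-\kappa|x|^2/2}\,dx$$
has barycenter zero. Let $e^{L_g(\kappa)}$ be its total mass and $\mu_\kappa$ its normalization. If $V\sim\mu_{1/2}$, then
$$L_g(1/e)\le h(V)+\mathbb E\log g(V)-\frac{\log2}{4}\,\mathbb E|V|^2 .$$

*Proof.* Put $\Psi(\kappa,\beta)=\log\int g(x)e^{\beta\cdot x-\kappa|x|^2/2}dx$. This function is smooth. Its gradient in $\beta$ is the barycenter, and its Hessian in $\beta$ is a positive definite covariance matrix. Since $g>0$, it tends to infinity as $|\beta|\to\infty$.

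Hence $\Psi(\kappa,\cdot)$ has a unique critical point $\beta(\kappa)$, which is smooth in $\kappa$ by the implicit function theorem. We have $L_g(\kappa)=\Psi(\kappa,\beta(\kappa))$.

Let $q(\kappa)=\int|x|^2d\mu_\kappa$. Differentiation gives $L_g'=-q/2$ and
$$L_g''=\Psi_{\kappa\kappa}-\Psi_{\kappa\beta}\Psi_{\beta\beta}^{-1}\Psi_{\beta\kappa}\le\Psi_{\kappa\kappa}=\tfrac14\operatorname{Var}_{\mu_\kappa}|x|^2 .$$
The gradient of $|x|^2$ has mean zero under $\mu_\kappa$. Lemma 6(b) therefore gives $\operatorname{Var}_{\mu_\kappa}|x|^2\le2q/\kappa$. Thus $L_g''\le-L_g'/\kappa$, which says that $\kappa L_g'(\kappa)$ is nonincreasing.

Write $q_*=q(1/2)=\mathbb E|V|^2$. For $\kappa\le1/2$ we obtain $L_g'(\kappa)\ge-q_*/(4\kappa)$. Integrating from $1/e$ to $1/2$,
$$L_g(1/e)\le L_g(1/2)+\frac{q_*}{4}(1-\log2).$$
Finally, the formula for the density of $V$, together with $\mathbb EV=0$, gives
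$$L_g(1/2)=h(V)+\mathbb E\log g(V)-q_*/4 .$$
Combining the last two displays proves the lemma. ∎

### 3.4 Completion of the proof

Assume first that $W$ takes finitely many values $w$, with probabilities $\pi_w>0$. Fix $\varepsilon\in(0,1)$.

**Step 1: an auxiliary density.** Given affine functions $\ell_w(y)=\alpha_w+\beta_w\cdot y$, define
$$\bar\ell=\varepsilon\log\sum_we^{\ell_w/\varepsilon},\qquad r_w=e^{(\ell_w-\bar\ell)/\varepsilon},\qquad f(y)=e^{\bar\ell(y)-|y|^2/(2e)}.$$
The function $\bar\ell$ is convex and at least every $\ell_w$. The functions $r_w$ are smooth, positive and log-concave, and they sum to one.

Consider the following smooth function of the coefficients $(\alpha_w,\beta_w)$:
$$\Phi=\int f(y)\,dy-\sum_w\pi_w\ell_w(w).$$
Put $\gamma_w=\alpha_w+e|\beta_w|^2/2$. Since $e^{\bar\ell}\ge\sum_w\pi_we^{\ell_w}$,
$$\Phi\ge\sum_w\pi_w\Big[(2\pi e)^{d/2}e^{\gamma_w}-\gamma_w+\frac e2|\beta_w|^2-\beta_w\cdot w\Big].$$
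So $\Phi$ is coercive and has a minimizer, which we now fix. The first-order conditions are
$$\int r_wf\,dy=\pi_w,\qquad\int y\,r_wf\,dy=\pi_w\,w. \tag{9}$$
In particular, $f$ is a probability density.

Let $g_w(x)=r_w(w+x)^{1-\varepsilon}$. This function satisfies the hypotheses of Lemma 8. From $e^{\bar\ell}=e^{\ell_w}r_w^{-\varepsilon}$ we get
$$(r_wf)(w+x)=e^{\ell_w(w)-|w|^2/(2e)}\;g_w(x)\,e^{(\beta_w-w/e)\cdot x-|x|^2/(2e)}.$$
By (9), this function of $x$ has mass $\pi_w$ and barycenter zero. Hence
$$\log\pi_w=\ell_w(w)-\frac{|w|^2}{2e}+L_{g_w}(1/e). \tag{10}$$

**Step 2: eliminating $X$.** Use Gibbs' inequality with $f$ and the bound $\bar\ell\ge\ell_W$. Then use $\mathbb E[X\mid W]=0$, and finally (10):
$$\begin{aligned}
h(W+X)&\le\mathbb E\Big[\frac{|W+X|^2}{2e}-\ell_W(W+X)\Big]\\
&=\frac{\mathbb E|X|^2}{2e}+\sum_w\pi_w\Big[\frac{|w|^2}{2e}-\ell_w(w)\Big]\\
&=\frac{\mathbb E|X|^2}{2e}+H(W)+\sum_w\pi_wL_{g_w}(1/e).
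\end{aligned} \tag{11}$$
Here $H$ denotes discrete entropy.

**Step 3: introducing $V$.** Given $W=w$, let $V$ have the law $\mu_{1/2}$ that Lemma 8 associates with $g_w$. That lemma and (11) give
$$h(W+X)-\frac{\mathbb E|X|^2}{2e}\le H(W)+h(V\mid W)+(1-\varepsilon)\,\mathbb E\log r_W(W+V)-\frac{\log2}4\mathbb E|V|^2 .$$
For each $y$, the numbers $r_w(y)$ form a probability vector. Therefore
$$\mathbb E\log r_W(W+V)\le-H(W\mid W+V).$$
Also, computing $I(W;W+V)$ in two ways gives
$$h(W+V)=h(V\mid W)+H(W)-H(W\mid W+V).$$
Combining these three displays,
$$h(W+X)-\frac{\mathbb E|X|^2}{2e}\le h(W+V)-\frac{\log2}4\mathbb E|V|^2+\varepsilon H(W).$$
The pair $(W,V)$ satisfies the hypotheses of Lemma 7. So the right side is at most $h(W+Z)+\varepsilon H(W)$. Letting $\varepsilon\to0$ proves the theorem for finitely valued $W$.

**Step 4: general $W$.** Choose finitely valued functions $W_k$ of $W$ with $W_k\to W$ in $L^2$. For $\delta>0$ put $X'=X+\delta Z'$. Then $\mathbb E[X'\mid W_k]=0$, so
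$$h(W_k+X')\le h(W_k+Z)+\frac{\mathbb E|X|^2+d\delta^2}{2e}.$$
Let $k\to\infty$, using (5) on both sides. Then use $h(W+X)\le h(W+X')$ and let $\delta\to0$. ∎

## 4. Proof of Corollary 2

Centering $X$ preserves the mutual information and does not increase $\mathbb E|X|^2$. So assume $\mathbb EX=0$.

Suppose first that $W$ is a bounded vector plus an independent, nonzero multiple of a standard Gaussian vector. For $\delta>0$ put $B=(AA^{\mathsf T}+\delta\,\mathrm{Id})^{1/2}$. The operator norm of $B^{-1}A$ is at most one. Apply Theorem 1 to $(\sqrt sB)^{-1}W$ and $(\sqrt sB)^{-1}AX$, and change variables back:
$$h(W+AX)\le h\big(W+\sqrt s\,AZ+\sqrt{s\delta}\,Z'\big)+\frac{\mathbb E|X|^2}{2es}.$$
Let $\delta\to0$ using (5), and subtract the finite number $h(W)$. This proves the claim for such $W$.

For arbitrary $W$, let $E_k=\{|W|\le k\}$. Let $W_k$ be the sum of $Z'/k$ and a vector distributed as $W$ conditioned on $E_k$, independent of $X$ and $Z$. Then $W_k\to W$ in law. Mutual information is weakly lower semicontinuous, so
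$$I(X;AX+W)\le\liminf_kI(X;AX+W_k).$$
Put $Y=\sqrt sAZ+W$. Data processing gives
$$\Pr(E_k)\,I(Z;\sqrt sAZ+W_k)\le I(Z;Y\mid 1_{E_k})\le I(Z;Y)+H(1_{E_k}).$$
Apply the first case to $W_k$ and let $k\to\infty$. ∎

**Remark.** Let $X\in\mathbb R^d$ have covariance $Q$. Write $X=\mathbb EX+Q^{1/2}X'$ with $\mathbb E|X'|^2\le d$, and apply Corollary 2 to $AQ^{1/2}$ with $s=1$. This shows that the Gaussian input with the same mean and covariance as $X$ loses at most $d/(2e)$. The same gap per dimension therefore holds under spectral masks and per-port power constraints.

## 5. Proof of Theorem 3

**Existence of $R$.** Split a white Gaussian input into consecutive blocks $U_1,U_2$ of lengths $n,n'$. Let $O_1,O_2$ be the corresponding output blocks. The chain rule, causality and periodicity give
$$i_{n+n'}\ge I(U_1;O_1)+I(U_2;O_2\mid U_1)=i_n+i_{n'}.$$
By Fekete's lemma, the limit $R(P)$ exists and equals $\sup_ni_n(P)/n$.

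**Achievability.** Precede each block of $n$ inputs by $p$ zeros, and discard the outputs at those $p$ times. Since $p>m$, the retained noise blocks are i.i.d. and independent of the initial state, and the input blocks do not interfere. This produces the memoryless channel $x\mapsto A_nx+W^n$. The coding theorem for memoryless channels with an input cost [11, Chapter 7] gives
$$C(P)\ge\frac{I(X;A_nX+W^n)}{n+p}\qquad\text{whenever }\ \mathbb E|X|^2<(n+p)P. \tag{12}$$
Take $X=\sqrt{P/n_t}\,Z$ and let $n\to\infty$. This yields $C(P)\ge R(P)$.

**Converse.** A code that is reliable for every initial state is reliable when the past inputs are zero and the past noise is random. Pad its length with fewer than $p$ zeros to a multiple $n$ of $p$. Let $X$ be a uniformly chosen codeword, so that $\mathbb E|X|^2\le nP$. Corollary 2 with $s=tP/n_t$ gives
$$\frac1nI(X;A_nX+W^n)\le\frac{i_n(tP)}n+\frac{n_t}{2et}\le R(tP)+\frac{n_t}{2et}.$$
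Fano's inequality now gives the second inequality of the theorem.

**The constant $\Delta$.** If $n_t\le en_r$, take $t=1$. Otherwise take $t=n_t/(en_r)>1$, and put
$$U=\sqrt{P/n_t}\,A_n\big(Z+\sqrt{t-1}\,Z'\big).$$
The chain rule and data processing give
$$i_n(tP)=I(Z';U+W^n)+I(Z;U+W^n\mid Z')\le I(Z';U)+i_n(P).$$
Here $I(Z';U)=\frac12\operatorname{rank}(A_n)\log t\le\frac12nn_r\log t$. Hence
$$R(tP)+\frac{n_t}{2et}\le R(P)+\frac{n_r}2\log t+\frac{n_r}2=R(P)+\frac{n_r}2\log\frac{n_t}{n_r}.$$

**Optimality.** We use a periodic version of the standard Gaussian example behind the constant in [3, 4]. Fix a rational $\rho\in(0,\min(n_t,n_r)]$, and choose $p$ so that $p\rho$ is an integer. Let $m=0$. Let the $G[i,0]$ be rectangular diagonal matrices with entries in $\{0,1\}$ and a total of $p\rho$ ones per period. Let all noise coordinates be i.i.d., with any centered law of variance one and finite entropy $h_0$.

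The Gaussian maximum-entropy bound gives
$$R(P)\le\rho\Big[\tfrac12\log\big(2\pi e(1+P/n_t)\big)-h_0\Big].$$
Gaussian inputs of variance $P/\rho$ on the active coordinates give
$$C(P)\ge\rho\Big[\tfrac12\log(2\pi eP/\rho)-h_0\Big].$$
Thus $\liminf_{P\to\infty}(C-R)\ge\frac\rho2\log(n_t/\rho)$. As $\rho\to\min(n_r,n_t/e)$, this tends to $\Delta(n_t,n_r)$. ∎

**Remark (evaluating $R$).** If $m=0$, then $R=i_p/p$. For general $m$, suppose the noise has finite variance and finite entropy rate. Let $\bar Y$ be the output for a two-sided white Gaussian input. Then
$$i_n\le h(\bar Y^n)-h(W^n)\le i_{n+p}.$$
The first inequality follows by conditioning on past inputs, and the second by discarding $p$ outputs. Together with subadditivity of $h(\bar Y^n)$, this gives
$$\frac{i_n}n\le R\le\frac{h(\bar Y^n)}n-\bar h,$$
and both sides converge to $R$.

## 6. Proof of Theorem 4

The function $\det\hat G$ is a nonzero trigonometric polynomial. So $\log\lambda$ is integrable and $\theta$ is well defined.

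**Comparison with $C_G$ and $C_E$.** The numbers $C_\theta$ and $C_G$ are the water-filling values for the gains $\lambda^\theta$ and $\lambda$ respectively. Since $\lambda^\theta\ge\lambda$, we have $C_\theta\ge C_G$. If $\nu\theta>1$, the unique optimal allocation for $\lambda^\theta$ is positive on the set $\{\lambda<\theta\}$. This set then has positive measure, so the inequality is strict.

Uniform power allocation and Jensen's inequality give
$$C_\theta\ge\tfrac12\big\langle\log(1+P\lambda^\theta/n_t)\big\rangle\ge\frac{n_t}2\log\Big(1+\frac P{n_t}e^{\langle\log\lambda^\theta\rangle/n_t}\Big).$$
The second inequality is strict unless $\lambda^\theta$ is almost everywhere constant. The right side equals $C_E$, because
$$\langle\log\lambda^\theta\rangle=\langle\log\lambda\rangle+2D=\Gamma-2\bar h+n_t\log(2\pi e).$$

**Achievability.** If $\nu\theta\le1$, the raised gains receive no power, so $C_\theta=C_G\le C$ by (1). Assume therefore that $\nu\theta>1$.

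Let $B_n$ be $A_{n+p}$ with the rows of its first $p$ output samples removed, and let $K_n=\operatorname{Cov}(W^n)$. The matrices $B_nB_n^{\mathsf T}$ and $K_n$ are positive definite and block Toeplitz, with symbols $\hat G\hat G^*$ and $S$. Let $\lambda_j$, $1\le j\le nn_t$, be the eigenvalues of $K_n^{-1}B_nB_n^{\mathsf T}$. The block Szegő theorems give
$$\frac1n\sum_jF(\lambda_j)\longrightarrow\langle F(\lambda)\rangle \tag{13}$$
for every continuous $F$ on $[0,\infty)$ [12]. The limit also holds for $F=\log$, by the determinant formula [13] applied to each of the two matrices.

Whitening the noise and taking a singular value decomposition gives the channel
$$\tilde Y_j=\sqrt{\lambda_j}\,\tilde X_j+\tilde W_j,$$
where $\tilde W$ has identity covariance. Put
$$d_j=\tfrac12\log(2\pi e)-h(\tilde W_j\mid\tilde W_{<j})\ge0 .$$
By the chain rule, $\frac1n\sum_jd_j\to D$.

Use independent Gaussian inputs with variances $P_j=\nu-1/\lambda_j^\theta>0$. We have $h(\tilde Y_j\mid\tilde Y_{<j})\ge h(\tilde Y_j\mid\tilde W_{<j})$. The conditional entropy power inequality then gives
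$$I(\tilde X;\tilde Y)\ge\sum_j\phi_j(d_j),\qquad\phi_j(x)=\tfrac12\log\big(1+\lambda_jP_je^{2x}\big).$$

Each $\phi_j$ is convex. At $d_j^*=\frac12\log(\lambda_j^\theta/\lambda_j)$ it has value $\frac12\log(\nu\lambda_j^\theta)$ and slope $1-1/(\nu\lambda_j^\theta)$. If $d_j^*>0$, this slope equals $c:=1-1/(\nu\theta)$. If $d_j^*=0$, the slope is at least $c$ and $d_j-d_j^*\ge0$. In both cases
$$\phi_j(d_j)\ge\tfrac12\log(\nu\lambda_j^\theta)+c\,(d_j-d_j^*).$$

By (13), $\frac1n\sum_jd_j^*\to D$ and $\frac1n\sum_jP_j\to P$. Summing over $j$ and using (13) once more gives
$$\liminf_n\frac1nI(\tilde X;\tilde Y)\ge C_\theta(P).$$
Now (12), with block length $n+p$, gives $C(P')\ge C_\theta(P)$ for all $P'>P$. Since $C_\theta$ is continuous in $P$, the theorem follows. ∎

## References

1. N. Shlezinger, R. Shaked and R. Dabora, *On the capacity of MIMO broadband power line communications channels*, arXiv:1805.06911 (2018).
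2. S. Ihara, *On the capacity of channels with additive non-Gaussian noise*, Information and Control 37 (1978).
3. R. Zamir and U. Erez, *A Gaussian input is not too bad*, IEEE Trans. Inf. Theory 50 (2004), 1362–1367.
4. T. Philosof and R. Zamir, *The cost of uncorrelation and noncooperation in MIMO channels*, IEEE Trans. Inf. Theory 53 (2007).
5. L. Gavalakis, I. Kontoyiannis and M. Madiman, *The entropic doubling constant and robustness of Gaussian codebooks for additive-noise channels*, arXiv:2403.07209 (2024).
6. Y. Zhang, *Capacity of uniform noise channels under average input power constraints*, arXiv:2607.14352 (2026).
7. Y. Polyanskiy and Y. Wu, *Wasserstein continuity of entropy and outer bounds for interference channels*, IEEE Trans. Inf. Theory 62 (2016).
8. H. J. Brascamp and E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation*, J. Funct. Anal. 22 (1976).
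9. D. Cordero-Erausquin, M. Fradelizi and B. Maurey, *The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems*, J. Funct. Anal. 214 (2004), 410–427.
10. O. Johnson and A. Barron, *Fisher information inequalities and the central limit theorem*, Probab. Theory Related Fields 129 (2004).
11. R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.
12. J. Gutiérrez-Gutiérrez and P. M. Crespo, *Block Toeplitz matrices: asymptotic results and applications*, Found. Trends Commun. Inf. Theory 8 (2012).
13. N. Wiener and P. Masani, *The prediction theory of multivariate stochastic processes, I*, Acta Math. 98 (1957).
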